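# The $L_p$ chord Minkowski problem for all negative exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $L_p$ chord Minkowski problem for $p<0$ and $q>0$. It contains the classical $L_p$ and centro-affine Minkowski problems. We prove that every finitely supported measure not concentrated on a great subsphere is the $L_p$ chord measure of a polytope containing the origin. For positive continuous densities we prove existence for all $q>0$ and all $p<0$ outside an explicit set of at most $n-1$ values. For arbitrary measures we give an existence test that involves only ellipsoids. It solves the classical supercritical problem under an integrability condition with optimal exponent. Finally, for every $p<0$, the solvable measures contain a weakly open dense set.

## 1. Introduction

Throughout, $n\ge2$, $q>0$ and $p<0$. Write $S=S^{n-1}$, let $B$ be the unit ball with volume $\omega_n$, and let $du$ be spherical Lebesgue measure. Measures are finite, nonzero and Borel. Convex bodies have nonempty interior. The chord integral of a convex body $K$ is
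$$I_q(K)=\frac1{n\omega_n}\int_S\int_{u^\perp}|K\cap(y+\mathbb Ru)|^q\,dy\,du .$$
Its first variation is the chord measure $F_q(K,\cdot)$ of Lutwak, Xi, Yang and Zhang [LXYZ]. They asked for which measures $\mu$ on $S$ there is a convex body $K$ with
$$h_K^{1-p}\,F_q(K,\cdot)=\mu,\qquad o\in K. \tag{1}$$
We call such a measure *solvable*. Since $F_1(K,\cdot)$ is the surface area measure $S_K$, the case $q=1$ is Lutwak's $L_p$ Minkowski problem. The case $(p,q)=(-n,1)$ is the centro-affine Minkowski problem.

As is usual for $p<1$ [CW, BBCY], the origin may lie on $\partial K$. If $\mu\ge c\,du$ with $c>0$ and $p\le2-n$, it is automatically interior. Indeed, (1) gives $\int h_K^{p-1}d\mu<\infty$, and $h_K$ is Lipschitz.

### Previous results

Without symmetry assumptions, the best results known to me for $p<0$ are these.

* **Discrete measures.** For $q=1$, Zhu [Z1, Z2] treated supports in general position, and more generally supports with no essential subspace. Shan [Sh] extended this to positively spanning supports that satisfy a homological condition. His condition holds for all spanning antipodal supports, but not for all supports. For general $q$, Li [Li] treated general position. All these solutions have the origin in the interior.
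* **Densities, $q=1$.** For $-n<p<0$, Chou and Wang [CW] treated densities $f$ bounded between positive constants. Bianchi, Böröczky, Colesanti and Yang [BBCY] weakened this to $f\in L^{n/(n+p)}$. For $p<-n$, Guang, Li and Wang [GLW] treated $f$ bounded between positive constants. There are obstructions at $p=-n$ [CW], and for densities with zeros when $p<-n$ [Du].
* **Densities, general $q$.** Li [Li] considered $f$ bounded between positive constants, with $-n<p<0$ and $1\le q<n+1$. Chen, Li and Li [CLL] treated $p<-n-q+1$ with $3<q<n+1$ (I quote this range from memory).

### New results

The first theorem removes all combinatorial hypotheses from the discrete problem. It is new even for $q=1$, including the centro-affine case.

**Theorem 1.** *Let $p<0$ and $q>0$. Every finitely supported measure whose support $U$ spans $\mathbb R^n$ is solvable. The solution can be taken to be a polytope with facet normals in $U\cup(-U)$. If $U=-U$, the origin is an interior point.*

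The spanning hypothesis cannot be dropped. One also cannot require an interior origin in general, even if $U$ lies in no closed hemisphere. Section 4 gives examples.

For $1\le k\le n-1$ put
$$p_k=-\frac{(n-k)(n+q-1)}{n-k+(q-1-k)_+}.$$

**Theorem 2.** *Let $q>0$, $p<0$ and $p\notin\{p_1,\dots,p_{n-1}\}$. Then $f\,du$ is solvable for every positive continuous $f$. Moreover, every $\mu\le C\,du$ is solvable if $p>\max_k p_k$, and every $\mu\ge c\,du$ with $c>0$ is solvable if $p<\min_k p_k$.*

For $q\le2$ the only excluded exponent is $1-n-q$. For $n=q=3$ the excluded exponents are $-10/3$ and $-5$. Between exceptional exponents the variational functional is unbounded both above and below, and the solution comes from the topology of real flag manifolds. For $q=1$ and $q=n+1$ all the $p_k$ equal $-n$, and this value must be excluded.

The next theorem applies to arbitrary measures. For a centered ellipsoid $E$, let $\operatorname{ecc}E$ be the ratio of its longest and shortest axes, and put
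$$\Psi(E)=\frac{\log I_q(E)}{n+q-1}-\frac1p\log\int_S h_E^p\,d\mu .$$

**Theorem 3.** *Let $\mu$ not be concentrated on a great subsphere. Suppose there is $T>1$ such that $|\Psi(E)-\Psi(B)|>\log(2n^2)$ whenever $\operatorname{ecc}E=T$. Then $\mu$ is solvable.*

**Corollary 4.** *Let $q=1$ and $p<-n$. Let $f$ be the density of the absolutely continuous part of $\mu$. If*
$$\int_S f^{\,n/(n+p)}\,du<\infty,$$
*then $\mu$ is solvable, with the origin in the interior. The exponent is optimal: there is a continuous $f\ge0$ with $\int f^{\,\theta n/(n+p)}du<\infty$ for all $0<\theta<1$ such that $f\,du$ is not solvable.*

So the theorem of [GLW] needs no upper bound, allows any singular part, and holds under the same integral condition that [BBCY] found in the subcritical range.

**Corollary 5.** *Fix $q>0$. A measure with full support is solvable for all sufficiently negative $p$. A measure vanishing on all great subspheres is solvable for all $p<0$ sufficiently close to $0$.*

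**Theorem 6.** *For every $p<0$ and $q>0$, including $p=p_k$ and the centro-affine case, the solvable measures contain a weakly open dense set.*

We do not characterize all solvable measures. We also do not decide whether every positive continuous density is solvable at $p=p_k$ when $q\ne1,n+1$.

### Method

Optimizing over the position of the origin goes back to [CW]. Using the topology of ellipsoids is an idea of [GLW], and [Sh] uses topology for discrete data. Our notion of critical point is the weak slope of Degiovanni and Marzocchi [DM].

There are three new ingredients. The first is a variation that remains valid when the optimal origin lies on the boundary (Proposition 9). It makes curvature flows and regularity theory unnecessary. The second is a linking argument that works for every finite spanning set. The third is a derivative estimate on degenerating bodies (Proposition 12).

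## 2. The functional

Put $r=-p>0$ and $m=n+q-1$. Standard facts about convex bodies are taken from [Sch].

The functional $I_q$ is translation invariant, strictly increasing under inclusion, and homogeneous of degree $m$. The measure $F_q(K,\cdot)$ is finite, translation invariant and homogeneous of degree $m-1$, and it has the same null sets as $S_K$. For a closed set $\Omega\subset S$ contained in no closed hemisphere, write
$$[g]_\Omega=\{x:\ x\cdot u\le g(u)\text{ for all }u\in\Omega\}.$$
We use two published results, both valid for all $q>0$.

**(F1)** [LXYZ, Theorem 5.5] If $g,\varphi\in C(\Omega)$ and $g>0$, then
$$\frac d{dt}\Big|_{t=0}I_q([g+t\varphi]_\Omega)=\int_\Omega\varphi\,dF_q([g]_\Omega,\cdot).$$
By translation, it is enough that $g(u)>z\cdot u$ on $\Omega$ for some $z$.

**(F2)** [XYZZ, Theorem 2.2] The map $K\mapsto F_q(K,\cdot)$ is weakly continuous on convex bodies.

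We also use the change of variables formula
$$\int_S G(u)\,du=|\det A|\int_S G(Au)\,du \tag{2}$$
for $A\in GL(n)$ and $G$ positively homogeneous of degree $-n$.

### The space of shapes

Let $X$ be the set of convex bodies modulo translations and positive dilations, with the metric
$$d(K,L)=\inf\{\log(b/a):\ aK+x\subset L\subset bK+y\}.$$
Convergence in $X$ means Hausdorff convergence of suitable representatives to a convex body. By Blaschke's selection theorem, closed bounded subsets of $X$ are compact.

For finite $\Omega$, the polytopes with facet normals in $\Omega$ form a closed subset $X_\Omega$. We put $X_S=X$.

Let $E_K$ be the John ellipsoid of $K$, translated to be centered. It depends continuously on $K$, and $d(K,E_K)\le\log n$.

Call $K$ *adapted* to a centered ellipsoid $E$ if $K$ contains a translate of $E$ and $K-K\subset4nE$. If $d(K,E)<\log2n$, then some dilate of $K$ is adapted to $E$. We denote the semiaxes of $E$ by $a_1\le\dots\le a_n$.

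### The optimal origin

Assume from now on that $\mu$ is not concentrated on a great subsphere. Define
$$\Phi(K)=\inf_{x\in K}\int_S h_{K-x}^{-r}\,d\mu,\qquad J(K)=\frac1m\log I_q(K)+\frac1r\log\Phi(K).$$
Both $I_q^{1/m}$ and $\Phi^{-1/r}$ are positive, finite, increasing, translation invariant and homogeneous of degree one. Hence $J$ is defined on $X$, and
$$|J(K)-J(L)|\le d(K,L). \tag{3}$$
For a centered ellipsoid and $x\in E$ we have $h_{E-x}\le2h_E$. Therefore
$$\Psi(E)-\log2\le J(E)\le\Psi(E). \tag{4}$$

**Lemma 7.** *The infimum defining $\Phi(K)$ is attained at a unique point $\xi(K)\in K$, which depends continuously on $K$. If $\xi(K)=o$ and $h=h_K$, then $h^{-r-1}\in L^1(\mu)$, and for every $x\in K$,*
$$\int h^{-r-1}h_{K-x}\,d\mu\le\Phi(K),\qquad \int h^{-r-1}\,x\cdot u\,d\mu\ge0. \tag{5}$$

*Proof.* By Fatou's lemma the integral is lower semicontinuous in $x$, so the infimum is attained. The integral is strictly convex where it is finite, because $\mu$ is not concentrated on a great subsphere. This gives uniqueness. If $K_j\to K$, then $\Phi(K_j)\to\Phi(K)$, and Fatou's lemma shows that every limit point of $\xi(K_j)$ is a minimizer for $K$. This gives continuity.

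Now let $\xi(K)=o$, so that $h>0$ $\mu$-almost everywhere. Testing with the point $\frac{t}{1+t}x$, $t>0$, gives
$$\int(h+th_{K-x})^{-r}d\mu\ge(1+t)^{-r}\Phi(K).$$
Subtract this from $\int h^{-r}d\mu=\Phi(K)$, divide by $t$, and apply Fatou's lemma as $t\downarrow0$. This proves the first inequality. Taking $x$ interior gives the integrability of $h^{-r-1}$. The second inequality then follows from $h_{K-x}=h-x\cdot u$. ∎

### Directional chord integrals

For $x\ne0$ put
$$\psi_K(x)=|x|^{1-q}\int_{x^\perp}|K\cap(y+\mathbb Rx)|^q\,dy=q\int_K\rho_{K-z}(x)^{q-1}\,dz,$$
where $\rho_{K-z}(x)=\max\{\lambda:z+\lambda x\in K\}$. Then $n\omega_nI_q(K)=\int_S\psi_K\,du$, and
$$\psi_{AK}(Ax)=|\det A|\,\psi_K(x). \tag{6}$$

**Lemma 8.** *Let $K$ be adapted to $E$, and let $N$ be the norm with unit ball $E$. Then $\psi_K$ is locally Lipschitz on $\mathbb R^n\setminus\{0\}$. With constants depending only on $n$ and $q$,*
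$$\psi_K\asymp V(E)N^{1-q},\qquad |\nabla\psi_K(x)\cdot y|\le C\psi_K(x)\frac{N(y)}{N(x)}\quad\text{for a.e. }x, \tag{7}$$
*and*
$$c\,a_1^m\operatorname{ecc}E\le I_q(K)\le C\,a_n^m(\operatorname{ecc}E)^{-\min(q,1)}. \tag{8}$$

*Proof.* As a function of $K$, $\psi_K$ is increasing, translation invariant and homogeneous of degree $m$. By (6), to prove (7) we may assume $E=B\subset K\subset4nB$. Then $\psi_K\asymp1$ on $S$.

For $u,v\in S$ choose a rotation $O$ with $Ou=v$ and $\|O-\mathrm{Id}\|=|u-v|$. Then $OK\subset(1+4n|u-v|)K$, so
$$\psi_K(u)=\psi_{OK}(v)\le(1+4n|u-v|)^m\psi_K(v).$$
This proves (7).

For (8), use $c\,a_1^{n-1}a_n\le V(E)\le C\,a_1a_n^{n-1}$ together with
$$c\,a_1^{q-1}\le\int_SN^{1-q}du\le C\max(a_1^{q-1},a_n^{q-1}).$$
These last bounds follow from $1/a_n\le N\le1/a_1$ on $S$ and from $N(u)\ge|u_1|/a_1$ in principal coordinates. ∎

## 3. Critical points and minimax

Let $Y\subset X$ be closed and let $\sigma>0$. A point of $Y$ is *$\sigma$-regular in $Y$* if it has a relatively open neighborhood $\mathcal V$ with a continuous map $H:\mathcal V\times[0,\delta]\to Y$, $\delta>0$, such that
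$$d(H(L,t),L)\le t,\qquad J(H(L,t))\ge J(L)+\sigma t .$$
The $\sigma$-regular points form a relatively open set. A point is *critical in $Y$* if it is not $\sigma$-regular for any $\sigma>0$. Local maxima are critical. A critical point in $Y$ that is interior to $Y$ in $X$ is critical in $X$.

**Proposition 9.** *Let $\Omega=S$, or let $\Omega\supset\operatorname{supp}\mu$ be finite and contained in no closed hemisphere. Every critical point in $X_\Omega$ has a representative that solves (1).*

*Proof.* Represent each shape by the body $L$ with $\xi(L)=o$ and $I_q(L)=1$. This choice is continuous by Lemma 7. Let $K$ be critical. We claim that
$$\frac1m\,h_K^{1+r}F_q(K,\cdot)=\frac{\mu}{\Phi(K)} .$$
The left side is homogeneous of degree $m+r>0$ in $K$, so a dilation then solves (1).

Suppose the claim fails. Both measures are supported on $\Omega$, so there is $\varphi\in C(\Omega)$ with
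$$\beta:=\frac1m\int\varphi\,h_K^{1+r}\,dF_q(K,\cdot)-\frac1{\Phi(K)}\int\varphi\,d\mu>0.$$
For $L\in X_\Omega$ near $K$ and small $t\ge0$, put
$$L_t=[h_L+t\,h_L^{1+r}\varphi]_\Omega .$$
Choose $b>0$ with $|h_L^r\varphi|\le b$ for all these $L$. For $bt\le1/2$ we have
$$(1-bt)L\subset L_t\subset(1+bt)L\subset2L.$$
Thus $L_t\in X_\Omega$ and $d(L_t,L)\le4bt$. The map $(L,t)\mapsto L_t$ is continuous, by the continuity of Wulff shapes after translating a common interior point to the origin.

Let $x\in L_t$. On $\Omega$ we have $0\le h_{L_t-x}\le h_L+th_L^{1+r}\varphi-x\cdot u$. The function $z\mapsto z^{-r}$ is decreasing and convex. So, $\mu$-almost everywhere,
$$h_{L_t-x}^{-r}\ge h_L^{-r}-rt\varphi+r\,h_L^{-r-1}\,x\cdot u .$$
Since $x/2\in L$, the last term has nonnegative integral by (5). Therefore
$$\Phi(L_t)\ge\Phi(L)-rt\int\varphi\,d\mu .$$

By (F1) and (F2), as $(L,t)\to(K,0)$,
$$\frac d{dt}I_q(L_t)=\int\varphi\,h_L^{1+r}dF_q(L_t,\cdot)\longrightarrow\int\varphi\,h_K^{1+r}dF_q(K,\cdot).$$
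Hence $J(L_t)\ge J(L)+\beta t/2$ for $L$ near $K$ and small $t$. The map $H(L,t)=L_{t/(4b)}$ shows that $K$ is not critical, a contradiction. ∎

The next lemma is a form of the minimax principle of [DM]. We include its proof.

**Lemma 10.** *Let $Y\subset X$ be closed, let $\emptyset\ne Z\subset D$ be compact metric spaces, and let $\gamma_0:D\to Y$ be continuous. Let $\Gamma$ be the set of continuous maps $D\to Y$ that agree with $\gamma_0$ on $Z$. Assume*
$$c:=\sup_{\gamma\in\Gamma}\min_DJ\circ\gamma<\min_ZJ\circ\gamma_0 .$$
*Assume also that, for some $\sigma>0$, all points of $Y\cap\{|J-c|\le1\}$ outside a compact set are $\sigma$-regular in $Y$. Then there is a critical point in $Y$ with $J=c$.*

*Proof.* The space $\Gamma$ is complete in the uniform metric $d_\infty$, and $\mathcal F(\gamma)=\min_DJ\circ\gamma$ is continuous. Given $\varepsilon>0$, Ekeland's variational principle gives $\gamma\in\Gamma$ with $\mathcal F(\gamma)\ge c-\varepsilon$ and
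$$\mathcal F(\gamma')\le\mathcal F(\gamma)+\varepsilon\,d_\infty(\gamma,\gamma')\quad\text{for all }\gamma'\in\Gamma. \tag{9}$$
The set $M\subset D$ where $J\circ\gamma$ attains its minimum is compact and disjoint from $Z$.

Suppose that every point of $\gamma(M)$ is $2\varepsilon$-regular. Cover $\gamma(M)$ by finitely many corresponding neighborhoods $\mathcal V_i$, with maps $H_i$. Choose continuous functions $\chi_i\ge0$, compactly supported in $\gamma^{-1}(\mathcal V_i)\setminus Z$, such that $\sum\chi_i\le1$ with equality near $M$.

Starting at $\gamma(z)$, apply the maps $H_i(\cdot,\tau\chi_i(z))$ in turn, skipping those with $\chi_i(z)=0$. The total displacement is at most $\tau$. So for small $\tau>0$ this defines $\gamma'\in\Gamma$ with $d_\infty(\gamma,\gamma')\le\tau$. The value of $J$ never decreases, and near $M$ it increases by at least $2\varepsilon\tau$. Hence $\mathcal F(\gamma')\ge\mathcal F(\gamma)+2\varepsilon\tau$ for small $\tau$. This contradicts (9).

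So for each $\varepsilon$ there is a point with $c-\varepsilon\le J\le c$ that is not $2\varepsilon$-regular. For small $\varepsilon$ these points lie in a compact set. Any limit point as $\varepsilon\to0$ is critical, because the $\sigma'$-regular set is open for each $\sigma'>0$. ∎

## 4. Discrete measures

*Proof of Theorem 1.* Put $\Omega=U\cup(-U)$. The width $w_K(z)=h_K(z)+h_K(-z)$ is a norm on $\mathbb R^n$. Let $w(K)=\min_{u\in U}w_K(u)$. Constants below may depend on $\mu$, $p$ and $q$.

**Step 1: the sublevel sets of $J$ in $X_\Omega$ are compact.** If the centroid of $K$ is the origin, then $h_K\ge w_K/(n+1)$. So each $K\in X_\Omega$ contains a ball of radius $w(K)/(n+1)$. The shortest semiaxis of $E_K$ therefore satisfies $a_1\ge c\,w(K)$.

Since $h_{K-x}\le w_K$ for $x\in K$, we also have $\Phi(K)\ge c\,w(K)^{-r}$. Now (8) gives
$$J(K)\ge\frac1m\log\operatorname{ecc}E_K-C,$$
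which proves the claim.

**Step 2: a map with a bounded zero set.** Choose a basis $u_1,\dots,u_n$ from $U$, and put
$$\delta_i(K)=\min\{w_K(z):\ z\in u_i+\operatorname{span}(u_1,\dots,u_{i-1})\}.$$
Let $\pi(K)$ be the orthogonal projection of $(\log\delta_i(K))_{i=1}^n$ onto $\Pi=\{t\in\mathbb R^n:\sum t_i=0\}$. This defines a continuous map $\pi:X_\Omega\to\Pi$.

Suppose $\pi(K)=0$. Dilate $K$ so that $\delta_i(K)=1$ for all $i$. If $u=\sum_{j\le i}c_ju_j$ with $c_i\ne0$, then $w_K(u)\ge|c_i|$. As $U$ is finite, $w(K)\ge c$. So $K$ contains a ball of fixed radius.

Let $z_i$ attain the minimum defining $\delta_i(K)$. Then $K$ lies in a parallelepiped of volume
$$|\det(z_1,\dots,z_n)|^{-1}=|\det(u_1,\dots,u_n)|^{-1}.$$
A convex body of bounded volume that contains a ball of fixed radius has bounded diameter. Thus $\pi^{-1}(0)$ is bounded in $X$, and $J\le C_0$ on it for some $C_0$.

**Step 3: linking.** For $t\in\Pi$ let
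$$Q(t)=\{x:\ |x\cdot u_i|\le e^{t_i},\ 1\le i\le n\}\in X_\Omega .$$
We have $w_{Q(t)}(\sum c_ju_j)=2\sum|c_j|e^{t_j}$. So $\delta_i(Q(t))=2e^{t_i}$ and $\pi(Q(t))=t$. By Step 1 and the continuity of $\pi$, $J(Q(t))\to\infty$ as $|t|\to\infty$.

Let $D\subset\Pi$ be a closed ball centered at $0$, so large that $J\circ Q>C_0$ on $Z=\partial D$. Let $\gamma:D\to X_\Omega$ be continuous and equal to $Q$ on $Z$. Then $\pi\circ\gamma$ is the identity on $Z$, so it has a zero by Brouwer's theorem. Hence $\min_DJ\circ\gamma\le C_0$.

Lemma 10 now applies, and its compactness hypothesis holds by Step 1. Proposition 9 gives a solution in $X_\Omega$. By (1), its support function is positive on $U$. If $U=\Omega$, the origin is therefore interior. ∎

**The spanning hypothesis cannot be dropped.** Take $\mu=\delta_e+\delta_{-e}$. For a solution $K$, the measure $S_K$ is supported on $\{\pm e\}\cup\{h_K=0\}$. So $K$ is the intersection of a slab orthogonal to $e$ with a convex cone with apex $o$. The cone has interior points on both sides of $e^\perp$, so it contains a ray in $e^\perp$. Then $K$ is unbounded, which is impossible.

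**A boundary origin must be allowed** (compare the planar example in [Sh]). Let $n=2$ and $q=1$. Give mass $1$ to each of $-e_1$ and $(e_1\pm e_2)/\sqrt2$, and mass $\alpha$ to $e_1$. A solution with interior origin is a trapezoid
$$\{-b\le x\le a,\ \ x\pm y\le\sqrt2H_\pm\},\qquad a,b>0.$$
Both slanted sides have length $\sqrt2(a+b)$. Hence $H_+=H_-=H$ and $\sqrt2(a+b)H^{1+r}=1$. It follows that
$$\alpha=2a^{1+r}(\sqrt2H-a)<2(a+b)(\sqrt2H)^{1+r}=2^{1+r/2}.$$
For $\alpha\ge2^{1+r/2}$, Theorem 1 still gives a solution, and its origin must lie on the boundary.

## 5. Arbitrary measures

Let $\mathcal S_0$ be the space of traceless symmetric matrices. Each ellipsoidal shape is $e^AB$ for a unique $A\in\mathcal S_0$. Write $A_K$ for the matrix corresponding to $E_K$. The map $K\mapsto A_K$ is continuous on $X$, and $\|A\|:=\log\operatorname{ecc}(e^AB)$ is a norm on $\mathcal S_0$.

*Proof of Theorem 3.* Let $D=\{A\in\mathcal S_0:\|A\|\le\log T\}$, $Z=\partial D$, and $Y=\{K\in X:A_K\in D\}$. The set $Y$ is compact. Since $Z$ is connected, $\Psi(e^AB)-\Psi(B)$ has constant sign on $Z$.

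Suppose the sign is negative. By (3) and (4), $J(K)<J(B)$ whenever $A_K\in Z$. So the maximum of $J$ on $Y$ is attained at an interior point of $Y$, which is critical in $X$.

Suppose the sign is positive. By (3) and (4),
$$J(K)>\Psi(B)+\log n\ \text{ if }A_K\in Z,\qquad J(K)\le\Psi(B)+\log n\ \text{ if }A_K=0 .$$
Take $\gamma_0(A)=e^AB$ in Lemma 10. By Brouwer's theorem every $\gamma\in\Gamma$ meets $\{K:A_K=0\}$. We obtain a critical point in $Y$ with $J\le\Psi(B)+\log n$. It has $A_K\notin Z$, so it is interior to $Y$ and critical in $X$.

In both cases Proposition 9 finishes the proof. ∎

*Proof of Corollary 4.* **Existence.** Here $r>n$. For a measurable $G\subset S$ and a support function $h\ge0$, Hölder's inequality gives
$$\int_Gh^{-n}du\le\Big(\int_Sh^{-r}d\mu\Big)^{n/r}\Big(\int_Gf^{\,n/(n-r)}du\Big)^{1-n/r}. \tag{10}$$
Let $V(E)=\omega_n$ and $\operatorname{ecc}E\to\infty$. Then $a_n\to\infty$ and $\int_Sh_E^{-n}du=n\omega_n$. Take $G=\{h_E\le\sqrt{a_n}\}$. Its Lebesgue measure tends to $0$, while $\int_Gh_E^{-n}du\to n\omega_n$. So (10) gives $\Psi(E)\to\infty$, and Theorem 3 applies.

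A solution $K$ satisfies $\int h_K^{-r}d\mu=nV(K)<\infty$. By (10), $\int h_K^{-n}du<\infty$. Since $h_K$ is Lipschitz, it has no zero.

**Optimality.** We use the Kazdan–Warner type argument of [CW]; see also [Du]. For $r\ge n$ let
$$f(u)=g(u)\prod_{i=1}^n|u_i|^{r/n-1},\qquad g(x)=1+\frac{x_1^2}{|x|^2}.$$
If $r>n$, then $f^{\,\theta n/(n-r)}\asymp\prod|u_i|^{-\theta}$, which is integrable for $\theta<1$.

Suppose $K$ solves (1) for $\mu=f\,du$, and put $h=h_K$. A small cap of radius $\delta$ about any fixed point has $\mu$-measure at least $c\,\delta^{(n-1)r/n}$. Since $\int h^{-r-1}d\mu<\infty$ and $h$ is Lipschitz, $h$ has no zero. Thus $dS_K=h^{-r-1}f\,du$.

Let $A=\operatorname{diag}(n-1,-1,\dots,-1)$ and $W(t)=\int_Sf(u)\,h(e^{tA}u)^{-r}du$. By the divergence theorem,
$$W'(0)=-r\int_S\nabla h(u)\cdot Au\,dS_K(u)=-r\,V(K)\operatorname{tr}A=0.$$
On the other hand, (2) gives
$$W(t)=\int_Sg(e^{-tA}u)\prod_i|u_i|^{r/n-1}\,h(u)^{-r}du .$$
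At $t=0$ the derivative of $g(e^{-tA}u)$ is $-2nu_1^2(1-u_1^2)$. Hence $W'(0)<0$, a contradiction. ∎

For $r=n$ this shows that $(1+u_1^2)\,du$ is not solvable when $q=1$. The same holds for $q=n+1$, because $F_{n+1}(K,\cdot)$ is a constant multiple of $V(K)S_K$. So the exclusion in Theorem 2 is necessary for these two values of $q$.

*Proof of Corollary 5.* Normalize $\mu(S)=1$, so that $\Psi(B)$ does not depend on $p$. The quantity $\frac1r\log\int h_E^{-r}d\mu$ is monotone in $r$. By Dini's theorem, the two limits below are uniform on the compact set of ellipsoids with $a_n=1$ and $a_1=1/T$.

If $\mu$ has full support, then as $r\to\infty$,
$$\Psi(E)\to\frac1m\log I_q(E)-\log a_1\ge\frac1m\log T-C,$$
by (8).

If $\mu$ vanishes on great subspheres, compactness gives $\sup_{e\in S}\mu\{|u\cdot e|\le\delta\}\to0$ as $\delta\to0$. We have $h_E(u)\ge\max(1/T,|u\cdot e|)$, where $e$ is the direction of a longest axis. Hence $-\int\log h_E\,d\mu=o(\log T)$ as $T\to\infty$, uniformly in $E$. By (8), as $r\to0$,
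$$\Psi(E)\to\frac1m\log I_q(E)-\int\log h_E\,d\mu\le-\frac{\min(q,1)}m\log T+o(\log T).$$

In each case, first fix $T$ large, then choose $r$ large or small, and apply Theorem 3. ∎

## 6. Continuous densities

### The derivative of $J$ on degenerating bodies

One lemma handles both terms of $J$.

**Lemma 11.** *Fix $s\in\mathbb R$, $1\le k\le n-1$, constants $C_0,\theta>0$, and $f\in C(S)$. In any orthonormal coordinates let*
$$N(x)=\Big(\sum b_i^2x_i^2\Big)^{1/2},\qquad 0<b_1\le\dots\le b_n.$$
*Let $P$ be the projection onto the first $k$ coordinates, and let $\nu$ be the probability measure on $S$ proportional to $N^{-s}du$. Let $\psi\ge0$ be positively homogeneous of degree $-s$, with $\psi|_S\in W^{1,1}(S)$ and $\int_S\psi\,du=1$. Assume:*

*(i) $\int_G\psi\,du\le C_0\,\nu(G)^\theta$ for every Borel set $G\subset S$;*

*(ii) $|\nabla\psi(u)\cdot Pu|\le\eta(u)\,N(Pu)/N(u)$ a.e., for some $\eta\ge0$ with $\int_S\eta\,du\le C_0$.*

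*Then, as $b_{k+1}/b_k\to\infty$, uniformly in the coordinates, in $N$ and in $\psi$,*
$$\frac d{dt}\Big|_{t=0}\int_Sf(u)\,\psi(e^{-tP}u)\,du=(s-n+k)_+\int_Sf\psi\,du+o(1).$$

*Proof.* Normalize $b_k=1$. Put $\beta=b_{k+1}$, $\ell=n-k$, and $z=u-Pu$.

**Step 1: concentration of $\nu$.** We claim that, as $\beta\to\infty$:

(a) if $s\ge\ell$, then $\nu\{|z|\ge\delta\}\to0$ for each $\delta>0$;

(b) if $s<\ell$, then $\nu\{N\le M\}\to0$ for each $M>0$.

On $S$ we have $\beta|z|\le N(z)\le N(u)\le N(z)+1$. So $N(u)\asymp N(z)$ when $|z|\ge1/\beta$. Write $z=\rho v$ with $v\in S^{\ell-1}$. The image of $du$ under $u\mapsto(\rho,v)$ is a constant multiple of $\rho^{\ell-1}(1-\rho^2)^{(k-2)/2}d\rho\,dv$. Put $R=\int_{S^{\ell-1}}N(v)^{-s}dv$. For large $\beta$,
$$\int_SN^{-s}du\ge cR\int_{1/\beta}^{1/2}\rho^{\ell-1-s}d\rho,\qquad\int_{\{|z|\ge\delta\}}N^{-s}du\le C_\delta R .$$
This proves (a). It also gives $\int_SN^{-s}du\ge cR$ for every $s$.

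If $0\le s<\ell$, then $\{N\le M\}\subset\{|z|\le M/\beta\}$, and the integral of $N^{-s}$ over this set is at most $CR(M/\beta)^{\ell-s}$. If $s<0$, the integral over $\{N\le M\}$ is at most $CM^{-s}$, while $R\ge c\beta^{-s}\to\infty$. This proves (b).

By (i), statements (a) and (b) also hold for the measure $\psi\,du$.

**Step 2: an identity.** Since $\psi\in W^{1,1}$, the map $t\mapsto\psi(e^{-tP}\cdot)$ is differentiable in $L^1(S)$. Its derivative at $0$ is $\dot\psi=-\nabla\psi\cdot Pu$. By (ii), $\int|\dot\psi|\,du\le C_0$. By uniform approximation we may therefore assume that $f$ is smooth.

Extend smooth functions $g$ on $S$ to be homogeneous of degree $0$. Formula (2) gives
$$\int_Sg(u)\psi(e^{-tP}u)\,du=e^{kt}\int_Sg(e^{tP}u)\,|e^{tP}u|^{s-n}\psi(u)\,du .$$
Differentiating at $t=0$,
$$\int_Sg\dot\psi\,du=\int_S\Big[\big(k+(s-n)|Pu|^2\big)g+\nabla g\cdot Pu\Big]\psi\,du. \tag{11}$$

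**Step 3: the case $s\ge\ell$.** Take $g=f$. Since $\nabla f\cdot u=0$, the bracket in (11) equals $(s-\ell)f+O(|z|)$. The conclusion follows from (a).

**Step 4: the case $s<\ell$.** Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Take
$$g(x)=f(x)\,\chi\Big(\frac{N(x)}{M|x|}\Big).$$
At $u\in S$, the derivative of $\log(N(x)/|x|)$ in the direction $Pu$ is $N(Pu)^2/N(u)^2-|Pu|^2\in[-1,1]$. So the bracket in (11) is uniformly bounded, and it is supported in $\{N\le2M\}$. By (b), $\int g\dot\psi\,du\to0$.

The function $f-g$ vanishes on $\{N\le M\}$, and $N(Pu)\le1$ on $S$. So (ii) gives
$$\Big|\int_S(f-g)\dot\psi\,du\Big|\le\frac{C_0\|f\|_\infty}M.$$
Let first $\beta\to\infty$ and then $M\to\infty$. ∎

Now let $\mu=f\,du$ with $f$ positive and continuous. Put
$$\kappa_k=\frac{(r-n+k)_+}{r}-\frac{k+\min(k,q-1)}{m}.$$
The second fraction lies in $(0,1)$ and equals $1-(n-k)/|p_k|$. Hence $\kappa_k$ has the sign of $p_k-p$.

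For a centered ellipsoid $E$, let $P_k$ be the orthogonal projection onto the span of its $k$ shortest axes. If $d(K,E)<\log2n$, then
$$d(e^{-tP_k}K,K)\le16n|t|\qquad\text{for }|t|\le1. \tag{12}$$
To see this, arrange that $E\subset K\subset4nE$. For $x\in K$ we have $e^{\pm tP_k}x-x\in8n|t|E$. So $e^{\pm tP_k}K\subset(1+8n|t|)K$, which gives (12).

**Proposition 12.** *For each $\varepsilon>0$ there is $M>1$ with the following property. Suppose that $E$ has $a_{k+1}\ge Ma_k$ and that $d(K,E)<\log2n$. Then the derivative of $t\mapsto J(e^{-tP_k}K)$ at $0$, if it exists, is within $\varepsilon$ of $\kappa_k$.*

*Proof.* Write $P=P_k$. We may assume that $K$ is adapted to $E$ and that $\xi(K)=o$. All errors $o(1)$ below refer to $a_{k+1}/a_k\to\infty$ and are uniform in $K$ and $E$.

**The chord term.** Put $s=q-1$ and $P'=\mathrm{Id}-P$. By (6) and homogeneity,
$$n\omega_nI_q(e^{-tP}K)=e^{-kt}\int_S\psi_K(e^{tP}u)\,du=e^{-(k+s)t}\int_S\psi_K(e^{-tP'}u)\,du .$$
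The norm with unit ball $E$ has coefficients $1/a_i$. The projection $P'$ corresponds to the $n-k$ smallest of them, and the ratio at the gap is $a_{k+1}/a_k$. By (7), Lemma 11 applies to $\psi_K/\int_S\psi_K$, with $n-k$ in place of $k$ and with the constant function $1$ in place of $f$. So $I_q(e^{-tP}K)$ is differentiable at $0$, and
$$\frac d{dt}\Big|_0\log I_q(e^{-tP}K)=-(k+s)+(s-k)_++o(1)=-k-\min(k,q-1)+o(1). \tag{13}$$

**The term $\Phi$.** Put $h=h_K$, $N=h_E$, $\lambda=\int_Sh^{-r}du$ and $\psi=h^{-r}/\lambda$. We check the hypotheses of Lemma 11 with $s=r$.

Since $K\subset4nE$, we have $\int N^{-r}du\le C\lambda$. Apply (5) at a point $x$ with $x+E\subset K$. This gives
$$\int_Sh^{-r-1}N\,du\le C\lambda. \tag{14}$$
In particular $h^{-r-1}$ is integrable. So $(h+\delta)^{-r}\to h^{-r}$ in $W^{1,1}(S)$ as $\delta\downarrow0$, and $\psi\in W^{1,1}(S)$. Hölder's inequality gives
$$\int_Gh^{-r}du\le\Big(\int_Sh^{-r-1}N\,du\Big)^{\frac r{r+1}}\Big(\int_GN^{-r}du\Big)^{\frac1{r+1}}\le C\lambda\,\nu(G)^{\frac1{r+1}},$$
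which is (i). Since $\nabla h(u)\in K\subset4nE$, we have $|\nabla h\cdot Pu|\le4nN(Pu)$. Together with (14), this gives (ii).

Because $o\in e^{-tP}K$,
$$\Phi(e^{-tP}K)\le\int_Sf(u)\,h(e^{-tP}u)^{-r}du,$$
with equality at $t=0$. If $J(e^{-tP}K)$ is differentiable at $0$, then so is the left side, and the derivatives of the two sides agree. Lemma 11 now gives
$$\frac d{dt}\Big|_0\log\Phi(e^{-tP}K)=(r-n+k)_++o(1).$$
Combining this with (13) proves the proposition. ∎

### Proof of Theorem 2

By hypothesis, all the $\kappa_k$ are nonzero.

**Step 1: uniform regularity outside a compact set.** Take $\varepsilon=\frac12\min_k|\kappa_k|$, and take $M$ from Proposition 12. If $\operatorname{ecc}E_K\ge M^{n-1}$, then $E_K$ has $a_{k+1}\ge Ma_k$ for some $k$.

For $L$ near $K$ and small $|t|$ we have $d(e^{-tP_k}L,E_K)<\log2n$. By (3) and (12), $t\mapsto J(e^{-tP_k}L)$ is Lipschitz there. Its derivative is almost everywhere within $\varepsilon$ of $\kappa_k$. So the map
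$$H(L,t)=\exp\Big(-\frac{t\operatorname{sgn}\kappa_k}{16n}P_k\Big)L$$
shows that $K$ is $\frac{\varepsilon}{16n}$-regular in $X$. The compactness hypothesis of Lemma 10 therefore holds at every level.

**Step 2: growth of $J$.** Let $A\in\mathcal S_0$ have eigenvalues $\lambda_1\le\dots\le\lambda_n$, and let $t_k(A)=\lambda_{k+1}-\lambda_k$ be its gaps. Then
$$A=\sum_{k=1}^{n-1}A^{(k)},\qquad A^{(k)}=t_k(A)\Big(\frac kn\mathrm{Id}-P_k\Big),$$
where $P_k$ is the projection associated with $e^AB$. Each $A^{(k)}$ is continuous in $A$, because $P_k$ is bounded, and is continuous where $t_k>0$.

Pass from $B$ to $e^AB$ by opening the gaps one at a time. Use (12) while the current gap is below $\log M$, and Proposition 12 afterwards. Together with (3), this shows that for every $\varepsilon>0$ there is $C_\varepsilon$ with
$$\Big|J(K)-\sum_k\kappa_k\,t_k(A_K)\Big|\le\varepsilon\sum_kt_k(A_K)+C_\varepsilon\qquad\text{for all }K\in X. \tag{15}$$

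Let $\Lambda=\{k:\kappa_k>0\}$. If $\Lambda$ is empty, then $J\to-\infty$ at infinity in $X$. So $J$ has a maximum, and Proposition 9 gives a solution. Assume from now on that $\Lambda\ne\emptyset$.

**Step 3: a noncontractible set of ellipsoids.** For $T>0$ let
$$Z=\Big\{A\in\mathcal S_0:\ t_k(A)=0\text{ for }k\notin\Lambda,\ \ \sum_{k\in\Lambda}t_k(A)=T\Big\}.$$
This is a compact semialgebraic set. For $\emptyset\ne\Lambda'\subset\Lambda$, let $Z_{\Lambda'}\subset Z$ be the subset where exactly the gaps indexed by $\Lambda'$ are positive. It is the product of an open simplex of dimension $|\Lambda'|-1$ and the manifold of flags in $\mathbb R^n$ with dimension set $\Lambda'$.

The stratum $Z_\Lambda$ is open in $Z$ and is a manifold of some dimension $d_0\ge1$. Deleting an index lowers the dimensions of both the simplex and the flag manifold. Hence $Z\setminus Z_\Lambda$ is empty or has dimension at most $d_0-2$.

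Triangulate $Z$ so that $Z\setminus Z_\Lambda$ is a subcomplex. This is possible for every compact semialgebraic pair [BCR, Theorem 9.2.1]. The interior of each $(d_0-1)$-simplex lies in the manifold $Z_\Lambda$, so the simplex is a face of exactly two $d_0$-simplices. The sum of all $d_0$-simplices is therefore a nonzero cycle modulo $2$. There are no simplices of higher dimension, so $H_{d_0}(Z;\mathbb Z_2)\ne0$.

In particular, $Z$ is not a retract of the contractible set $D=\{\tau A:\ 0\le\tau\le1,\ A\in Z\}$.

**Step 4: linking.** Let
$$\mathcal W=\{K\in X:\ t_k(A_K)=0\text{ for all }k\in\Lambda\}.$$
By (15), $J\le C_0$ on $\mathcal W$ for some $C_0$. Define $\gamma_0(A)=e^AB$ on $D$. By (15) again, $J\circ\gamma_0>C_0$ on $Z$ if $T$ is large.

Every continuous $\gamma:D\to X$ that agrees with $\gamma_0$ on $Z$ meets $\mathcal W$. Otherwise
$$z\longmapsto T\,\frac{\sum_{k\in\Lambda}A_{\gamma(z)}^{(k)}}{\sum_{k\in\Lambda}t_k(A_{\gamma(z)})}$$
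would be a retraction of $D$ onto $Z$. So the minimax value is at most $C_0$. Lemma 10 and Proposition 9 give a solution.

**Step 5: the last two assertions.** Apply (15) and (4) with $f=1$. As $\operatorname{ecc}E\to\infty$, we get $\Psi(E)\to-\infty$ if $p>\max p_k$, and $\Psi(E)\to+\infty$ if $p<\min p_k$. Since $\Psi(E)$ is increasing in $\mu$, the first limit persists for $\mu\le C\,du$ and the second for $\mu\ge c\,du$. Theorem 3 applies in both cases. ∎

## 7. Generic measures

*Proof of Theorem 6.* A finite set $U\subset S$ is in *general position* if it lies in no closed hemisphere and any $n$ of its elements are linearly independent. Measures whose support is such a set are weakly dense. Let $\mu_0$ be one of them, with support $U$. The weak topology is metrizable. So it suffices to show that if $\mu_j\to\mu_0$ weakly, then $\mu_j$ is solvable for all large $j$. For large $j$, $\mu_j$ is not concentrated on a great subsphere. Write $\Phi_j$ and $J_j$ for the functionals of $\mu_j$.

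Polytopes with normals in $U$ have a bounded ratio of circumradius to inradius [GXZ, Lemma 3.4]. So $X_U$ is compact. Let $\mathcal M$ be the compact set of maximizers of $J_0$ on $X_U$, and let $c_0$ be the maximum value.

For $K\in X$ put $\hat K=[h_K]_U\supset K$. This depends continuously on $K$, and $h_{\hat K}=h_K$ on $U$. Let $\xi$ denote the optimal origin for $\mu_0$. If $K\in X_U$, then $h_{K-\xi(K)}>0$ on $U$, so $\xi(K)$ is interior to $K$. Hence
$$\mathcal O=\{K\in X:\ \xi(\hat K)\in\operatorname{int}K\}$$
is an open set containing $X_U$. For $K\in\mathcal O$ we have $\Phi_0(K)=\Phi_0(\hat K)$, and therefore
$$J_0(K)\le J_0(\hat K)\le c_0.$$
Since $I_q$ is strictly increasing, $J_0(K)=c_0$ only if $K\in\mathcal M$.

Choose $\delta>0$ such that the compact set $Y=\{d(\cdot,\mathcal M)\le\delta\}$ lies in $\mathcal O$. Then the maximum of $J_0$ on $\{d(\cdot,\mathcal M)=\delta\}$ is less than $c_0$.

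We claim that $J_j\to J_0$ uniformly on $Y$. By (3), pointwise convergence is enough. Fix $K$, an interior point $z$ of $K$, and $0<\varepsilon<1$. Restrict the infimum defining $\Phi_j(K)$ to $x\in(1-\varepsilon)K+\varepsilon z$. The result lies between $\Phi_j(K)$ and $(1-\varepsilon)^{-r}\Phi_j(K)$. The restricted infima converge as $j\to\infty$ to the restricted infimum for $\mu_0$, because the integrands form a compact subset of $C(S)$. Letting $\varepsilon\to0$ proves the claim.

For large $j$, the maximum of $J_j$ on $Y$ is thus attained in the interior of $Y$. Proposition 9 shows that $\mu_j$ is solvable. ∎
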